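\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CR}{\textsc{C\&R}}
\newcommand{\ABF}{\textsc{ABF}}
\newcommand{\true}{\mathsf{T}}
\newcommand{\false}{\mathsf{F}}
\newcommand{\state}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A short proof that Cops and Robbers is EXPTIME-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kinnersley (\cite{Kin15}, 2015) proved that it is EXPTIME-complete to decide, given a graph $G$ and an integer $k$, whether $k$ cops can catch a robber on $G$. We give a short proof of this theorem. It consists of one reduction, from a Boolean formula game directly to the ordinary game of Cops and Robbers.
\end{abstract}

\maketitle

\section{Introduction}

The game of \emph{Cops and Robbers} is played with perfect information on a graph $G$. One player places $k$ cops on vertices of $G$, not necessarily distinct, and the other then places a robber. The two sides alternate turns, starting with the cops. On a side's turn, each of its pieces either stays where it is or crosses one edge. The cops win if one of them ever shares a vertex with the robber, and the robber wins if this never happens. The least $k$ for which the cops have a winning strategy is the \emph{cop number} $c(G)$. The one-cop game is due to Quilliot~\cite{Qui78} and to Nowakowski and Winkler~\cite{NW83}, and the general game to Aigner and Fromme~\cite{AF84}; see~\cite{BN11} for an account of the subject.

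Our concern is the decision problem
\[
\CR:\quad\text{on input a graph $G$ and a positive integer $k$, decide whether $c(G)\le k$.}
\]
This problem lies in EXPTIME. Indeed, the answer is yes when $k\ge |V(G)|$, and otherwise backward induction on the at most $2|V(G)|^{k+1}$ positions solves the game. Goldstein and Reingold~\cite{GR95} proved EXPTIME-completeness for the versions with directed edges or prescribed starting positions, and conjectured it for \CR{} itself. Fomin, Golovach, Kratochv\'il, Nisse, and Suchan~\cite{FGKNS10} established NP-hardness, Mamino~\cite{Mam13} established PSPACE-hardness, and Kinnersley settled the conjecture.

\begin{theorem}[Kinnersley~\cite{Kin15}]\label{thm:main}
\CR{} is EXPTIME-complete.
\end{theorem}

The proof in~\cite{Kin15} chains three reductions. They lead from a formula game of Stockmeyer and Chandra~\cite{SC79} to a game with lazy cops, then to Mamino's game with protected edges, and finally to \CR. Kinnersley later gave a shorter proof~\cite[Corollary~6.1]{Kin18}. It starts from the Goldstein--Reingold theorem for directed graphs, simulates directed edges in the protected game, and again ends with Mamino's reduction. Both proofs have to contend with cops who start in the wrong place or move in an unintended way. They do so with reset gadgets, which let the robber send the game back to its beginning, together with an analysis of the possible deviations.

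In this paper we prove Theorem~\ref{thm:main} by a single reduction from the same formula game, with no variant of Cops and Robbers and no reset. The idea is to let the cops go wherever they please. Their placement encodes a position of the formula game, and the robber's vertex encodes a statement about who wins \emph{from that position}. He is forbidden to concede the initial position, to claim a position that is already lost, or to contradict himself on consecutive turns. If his side wins the formula game, then he survives by always telling the truth, however the cops arrived where they are. If it loses, then the cops play out the formula game and expose him.

Several ingredients are borrowed. Storing truth values in the positions of cops, and testing them with clause vertices, is as in~\cite{GR95,Mam13,Kin15}. Our wildcards, which keep one cop in each of several sets, descend from the reset cliques and restriction vertices of~\cite{Kin15}. Lemma~\ref{lem:evade} is a version of Mamino's device~\cite{Mam13} of replacing vertices by parts of a graph of large cop number. Its proof applies the counting argument of~\cite{AF84} to a variant of the $C_4$-free graphs of~\cite{Bro66,ERS66}. Finally, our robber follows a fixed homomorphism, a familiar kind of strategy in existential pebble games~\cite{KV00}. The only result we use without proof is the hardness of the formula game.

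Section~\ref{sec:prelim} recalls that game and constructs the graph on which the robber will run. Section~\ref{sec:main} proves Theorem~\ref{thm:main}: the construction is in Section~\ref{sec:construction}, and its verification is in Section~\ref{sec:proof}.

All graphs are finite, simple, and undirected. We write $N[v]$ for the closed neighbourhood of $v$ and $[M]$ for $\{1,\dots,M\}$. A cop on $v$ \emph{defends} the vertices of $N[v]$. Thus the robber survives a cops' turn against best play exactly when his vertex is undefended at the start of that turn.

\section{Preliminaries}\label{sec:prelim}

An instance of the \emph{Alternating Boolean Formula} game, \ABF, consists of disjoint sets $X$ and $Y$ of variables, a CNF formula $\varphi$ over $X\cup Y$, and an initial position. A \emph{position} is a truth assignment together with the name of the player to move. Player A owns $X$ and Player B owns $Y$. They alternate moves, and a move changes the value of at most one of the mover's own variables. Player A wins if $\varphi$ is true at some time, and Player B wins if it is false forever. From each position, exactly one player has a winning strategy.

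\begin{theorem}[Stockmeyer and Chandra~\cite{SC79}]\label{thm:abf}
It is EXPTIME-hard to decide whether Player A wins a given instance of \ABF.
\end{theorem}

(Their result is completeness for time $2^{O(n)}$, which gives the statement above by padding.)

By adding unused variables, we may assume that $X$ and $Y$ are nonempty. Let $\Lambda_A$ and $\Lambda_B$ be the sets of literals over $X$ and $Y$, respectively, and let $\Lambda=\Lambda_A\cup\Lambda_B$. We regard a clause as a set of literals, and an assignment $\alpha$ as the set of literals it makes true. Hence a clause $C$ is false exactly when $C\cap\alpha=\emptyset$. Let $\alpha[\ell]$ be the assignment obtained from $\alpha$ by making the literal $\ell$ true. A move of \ABF{} then amounts to naming one of one's own literals $\ell$ and replacing $\alpha$ by $\alpha[\ell]$; a player passes by naming a literal that is already true.

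The next lemma provides a graph in which the robber can trace any permitted sequence of labels, regardless of the cops who enter that graph to chase him.

\begin{lemma}\label{lem:evade}
Let $k\ge1$, and let $L$ be a finite set of \emph{labels} with a reflexive symmetric relation called \emph{compatibility}. In time polynomial in $k$ and $|L|$, one can construct a graph $R$ and give each of its vertices a label so that:
\begin{enumerate}
\item[(a)] each label appears on more than $k$ vertices;
\item[(b)] adjacent vertices have compatible labels;
\item[(c)] if at most $k$ cops stand in $R$, none of them on $v$, and $b$ is compatible with the label of $v$, then $N[v]$ contains an undefended vertex with label $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $M=(2k+1)|L|$ and partition $[M]$ into sets $I_b$ of size $2k+1$, one for each $b\in L$. Let $V(R)=[M]\times\mathbb{Z}_{M^2}$, and give $(x,y)$ the label $b$ for which $x\in I_b$. Join distinct vertices $(x,y)$ and $(x',y')$ when their labels are compatible and
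\[
y+y'\equiv xx' \pmod{M^2}.
\]
Properties (a) and (b) are immediate.

For (c), write $v=(x,y)$. The $2k+1$ vertices $v_t=(t,\,xt-y)$ with $t\in I_b$ have label $b$ and lie in $N[v]$. Consider a cop on $(x',y')\ne v$. She occupies at most one $v_t$. If she is adjacent to $v_t$, then
\[
(x'-x)\,t\equiv y'-y\pmod{M^2}.
\]
Here $x'\ne x$, since otherwise $(x',y')=v$. Two distinct solutions $t,t'\in I_b$ would make $(x'-x)(t-t')$ a nonzero multiple of $M^2$ of absolute value less than $M^2$, so there is at most one solution. Each cop therefore defends at most two of the $v_t$, and some $v_t$ is undefended.
\end{proof}

\section{Proof of the main result}\label{sec:main}

Fix an instance of \ABF{} with $n$ variables and initial assignment $\alpha_0$, and put $k=n+2$. We construct a graph $G$ on which $k$ cops win if and only if Player A wins this instance.

\subsection{Construction}\label{sec:construction}

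The graph $G$ has two parts: a star for the cops and a graph $R$ for the robber.

\medskip
\noindent\textbf{The star.}
The star has centre $\omega$. Its leaves are the literals $\ell\in\Lambda$ and one \emph{pointer} $p_\ell$ for each $\ell\in\Lambda$. Let $P$ be the set of pointers. We partition the vertices of the star into $k$ \emph{blocks}: the set $\{\omega\}$, the set $P$, and the pair $\{z,\bar z\}$ for each variable $z$. A \emph{state} is a set consisting of one vertex from each block, that is, a set
\[
\state{\alpha}{\ell}=\{\omega,p_\ell\}\cup\alpha,
\]
where $\alpha$ is an assignment and $\ell$ is a literal. Two states are \emph{close} if they differ in at most one block.

The pointer records the move most recently announced in \ABF, which may not have been carried out yet. Accordingly, for $s=\state{\alpha}{\ell}$, let $\pi(s)$ be the \ABF{} position with assignment $\alpha[\ell]$ in which the player who does not own $\ell$ is to move. Choose a literal $\ell_0\in\alpha_0$ owned by the player who moves second, and put $s_0=\state{\alpha_0}{\ell_0}$. Then $\pi(s_0)$ is the initial position.

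\medskip
\noindent\textbf{Views.}
There are exponentially many states, so a vertex of $R$ can record only a little about each. The \emph{view} of $\state{\alpha}{\ell}$ is $(\ell,\true)$ if $\ell\in\alpha$, and $(\ell,\false)$ otherwise. Put
\[
D(\ell,\true)=(P\setminus\{p_\ell\})\cup\{\bar\ell\}
\qquad\text{and}\qquad
D(\ell,\false)=(P\setminus\{p_\ell\})\cup\{\ell\}.
\]
A state has view $W$ if and only if it is disjoint from $D(W)$.

For $m\in\Lambda_B$, say that a view $W'$ \emph{$m$-follows} a view $W$ in the following three cases:
\begin{enumerate}
\item $W=(\ell,\false)$ and $W'=(\ell,\true)$;
\item $W=(\ell,\true)$ with $\ell\in\Lambda_B$, and the literal of $W'$ belongs to $\Lambda_A$;
\item $W=(\ell,\true)$ with $\ell\in\Lambda_A$, and the literal of $W'$ is $m$.
\end{enumerate}
These correspond to carrying out an announced move, announcing a move of Player A, and announcing the move $m$ of Player B.

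\medskip
\noindent\textbf{Labels.}
Table~\ref{tab:labels} lists the labels, and gives each label a set of vertices of the star, called its \emph{guards}. Informally, a promise says ``Player B wins from here, the clause $C$ is false, and if it is B's turn he plays $m$''. A concession says ``I make no claim here, but this is not the initial state, since $u$ is vacant''. A wildcard says ``the cops do not occupy a state''.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Label} & \textbf{One for each} & \textbf{Guards}\\
\hline\hline
promise $(W,C,m)$ & view $W$, clause $C$ of $\varphi$, and $m\in\Lambda_B$ & $D(W)\cup C$\\
\hline
concession $(W,u)$ & view $W$ and vertex $u\in s_0$ & $D(W)\cup\{u\}$\\
\hline
wildcard $K$ & block $K$ & $K$\\
\hline
\end{tabular}
\medskip
\caption{The labels and their guards.}\label{tab:labels}
\end{table}

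There is just one rule of compatibility:
\begin{quote}
A promise $(W,C,m)$ and a concession $(W',u)$ are incompatible if $W'$ $m$-follows $W$. Any other two labels, equal or not, are compatible.
\end{quote}

\medskip
\noindent\textbf{The graph.}
Let $R$ be the graph that Lemma~\ref{lem:evade} provides for these labels and this $k$. Form $G$ from the disjoint union of $R$ and the star by joining each vertex of $R$ to all the guards of its label. There are $4n$ views, so the number of labels is polynomial, and $G$ can be built in polynomial time.

Call a label \emph{open} if no cop stands on any of its guards. The cops in the star defend a vertex of $R$ if and only if its label is not open.

\subsection{Reduction}\label{sec:proof}

\begin{theorem}\label{thm:reduction}
Player A wins the given instance of \ABF{} if and only if $c(G)\le k$.
\end{theorem}

\begin{proof}
We first record three claims about states.

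\medskip
\noindent\textbf{Claim 1.} \emph{If the $k$ cops occupy a state $s$, then they can move to a state $s'$ in one turn if and only if $s$ and $s'$ are close.}

\smallskip
Each leaf in $s'\setminus s$ must be entered by a cop coming from $\omega$, and there is only one such cop. So there is at most one such leaf. Conversely, to exchange one leaf for another, the cop on $\omega$ moves to the new leaf while the cop on the old leaf moves to $\omega$.

\medskip
Call $s'$ an \emph{$m$-successor} of $s$ if the two states are close and the view of $s'$ $m$-follows the view of $s$.

\medskip
\noindent\textbf{Claim 2.} \emph{The $m$-successors of $s=\state{\alpha}{\ell}$ are exactly the following.}
\begin{enumerate}
\item \emph{If $\ell\notin\alpha$: the state $\state{\alpha[\ell]}{\ell}$. It represents the same position $\pi(s)$.}
\item \emph{If $\ell\in\alpha\cap\Lambda_B$: the states $\state{\alpha}{\ell'}$ with $\ell'\in\Lambda_A$. They represent the positions to which Player A can move from $\pi(s)$.}
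\item \emph{If $\ell\in\alpha\cap\Lambda_A$: the state $\state{\alpha}{m}$. It represents the position reached from $\pi(s)$ when Player B plays $m$.}
\end{enumerate}

\smallskip
The listed states are $m$-successors by definition. Conversely, the view of an $m$-successor forces it to differ from $s$ in the block $\{\ell,\bar\ell\}$ in case~(1), and in the block $P$ in cases~(2) and~(3). Being close to $s$, it agrees with $s$ in every other block, so it is on the list. The statements about positions follow from the definition of $\pi$.

\medskip
Call $s=\state{\alpha}{\ell}$ \emph{good} if $\varphi$ is false under $\alpha$ and Player B wins from $\pi(s)$.

\medskip
\noindent\textbf{Claim 3.} \emph{For every good state $s$ there is a literal $m(s)\in\Lambda_B$ such that all $m(s)$-successors of $s$ are good.}

\smallskip
In case~(3) of Claim~2, let $m(s)$ be a winning move for Player B from $\pi(s)$. In the other cases choose it arbitrarily. By Claim~2, Player B wins from $\pi(s')$ for every $m(s)$-successor $s'$. The assignment in $s'$ is that of $\pi(s)$, and it falsifies $\varphi$ because Player B wins from $\pi(s)$.

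\medskip
\noindent\textbf{The robber's strategy.}
Suppose that Player B wins, so that $s_0$ is good. To each set $U$ of vertices that the $k$ cops might occupy, we assign a label $f(U)$. If $U$ misses some block, let $f(U)$ be the wildcard of such a block. Otherwise, as there are $k$ blocks and $|U|\le k$, the set $U$ is a state; let $W$ be its view.
\begin{itemize}
\item If $U$ is good, choose a clause $C$ that it falsifies, and let $f(U)$ be the promise $(W,C,m(U))$.
\item If $U$ is not good, then $U\neq s_0$. Choose $u\in s_0\setminus U$, and let $f(U)$ be the concession $(W,u)$.
\end{itemize}
In every case, $f(U)$ is open when the cops occupy $U$.

If the cops can move from $U$ to $U'$ in one turn, then $f(U)$ and $f(U')$ are compatible. For otherwise one of these labels is a promise $f(s)$, the other is a concession $f(s')$, and the view of $s'$ $m(s)$-follows that of $s$. By Claim~1 the states $s$ and $s'$ are close, so $s'$ is an $m(s)$-successor of $s$. But $s$ is good and $s'$ is not, contrary to Claim~3.

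The robber always goes to an undefended vertex of $R$ with label $f(U)$, where $U$ is the set currently occupied by the cops. To see that he can, suppose that he stands on such a vertex $v$ and the cops move to $U'$. None of them reaches $v$, since it was undefended. By Lemma~\ref{lem:evade}(c), he can move to a vertex with label $f(U')$ that no cop in $R$ defends. No cop in the star defends it either, since $f(U')$ is open. For his initial placement against $U$, he takes an unoccupied vertex $v$ with label $f(U)$, which exists by Lemma~\ref{lem:evade}(a), and selects his starting vertex from $N[v]$ in the same way. He is therefore never caught, and $c(G)>k$.

\medskip
\noindent\textbf{The cops' strategy.}
Suppose that Player A has a winning strategy. The cops start on $s_0$, and they occupy a state at all times until they can make a capture. Assume for a contradiction that the robber is on an undefended vertex at the start of every cops' turn. The cop on $\omega$ defends the whole star, so his vertex is always in $R$ and has an open label. That label is not a wildcard, because a state meets every block. We show that, against the strategy below, it is always a promise.

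This holds at the start, since every concession has a guard in $s_0$. Now suppose that the cops occupy $s$ and the robber's label is an open promise $(W,C,m)$. Then $W$ is the view of $s$, and $C$ is false under the assignment in $s$. The cops move to an $m$-successor $s'$ of $s$, as Claims~1 and~2 allow. They have a choice only in case~(2) of Claim~2, and there they follow Player A's winning strategy. Any concession that is now open has the view of $s'$, so it is incompatible with $(W,C,m)$. By Lemma~\ref{lem:evade}(b), the robber cannot reach a vertex with such a label. His next label is thus a promise again.

Consequently, every state that the cops visit falsifies $\varphi$. On the other hand, by Claim~2, their moves of types~(2) and~(3) form a play of \ABF{} from the initial position $\pi(s_0)$, in which Player A follows his winning strategy. The play keeps advancing, since two moves of type~(1) never occur in a row. Hence the cops reach a state $s$ such that the assignment of $\pi(s)$ satisfies $\varphi$. That assignment is the one in $s$ itself or, after a move of type~(1), the one in the next state. This contradiction shows that the cops capture the robber, so $c(G)\le k$.
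\end{proof}

Theorems~\ref{thm:abf} and~\ref{thm:reduction} show that \CR{} is EXPTIME-hard under polynomial-time many-one reductions. We saw in the introduction that it belongs to EXPTIME, so Theorem~\ref{thm:main} is proved. Since every label has a guard, every vertex of $G$ is within distance two of $\omega$; the theorem therefore holds even for connected graphs of radius at most two.

\end{document}
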